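\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Moving the Centre of a Star:\\ A Short Proof of the Zhao--Ge Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_d(n)$ be the largest size of a $(d+1)$-uniform family on $n$ points with VC-dimension at most $d$. Zhao and Ge showed that
\[
M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+M_{d-3}(n-5)
\]
whenever $d\ge3$ and $n\ge d+3$. We give a short direct proof, by adding sets to a star whose centre is allowed to vary from member to member. The proof also shows that the last term may be replaced by the size of any intersecting $(d-1)$-uniform family on $n-4$ points with VC-dimension at most $d-3$.
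\end{abstract}

\section{Introduction}

The \emph{trace} of a set $E$ on a set $S$ is $E\cap S$. A family $\cF$ \emph{shatters} $S$ if every subset of $S$ is the trace of some member of $\cF$, and $\VC(\cF)$ denotes the largest size of a set that $\cF$ shatters. Without a restriction on the sizes of the members, the largest families of given VC-dimension are known from the Sauer--Shelah lemma \cite{Sauer,Shelah,VC}. The Erd\H{o}s--Frankl--Pach problem \cite{Erdos,FP} asks for
\[
M_d(n)=\max\left\{|\cF|:\cF\subseteq\binom{[n]}{d+1},\ \VC(\cF)\le d\right\},
\qquad n\ge d+1\ge1.
\]
A star gives $M_d(n)\ge\binom{n-1}{d}$. Ahlswede and Khachatrian \cite{AK} raised this lower bound to $\binom{n-1}{d}+\binom{n-4}{d-2}$. Mubayi and Zhao \cite{MZ} gave further families of that size and conjectured that it is the answer for large $n$.

In the other direction, Frankl and Pach \cite{FP} showed that $M_d(n)\le\binom nd$. After improvements in \cite{MZ,GXYZZ,CXYZ}, Yang and Yu \cite{YY} proved that, for each fixed $d\ge2$,
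\begin{equation}\label{eq:YY}
M_d(n)\le\binom{n-1}{d}+O_d(n^{d-2}).
\end{equation}
The Mubayi--Zhao conjecture is true for $d=2$ \cite{WXZ}. For all $d\ge3$ it was refuted independently by Zhao and Ge \cite{ZG1,ZG2} and by Tran and Xu \cite{TX}. This note gives a simpler proof of the main theorem of \cite{ZG1,ZG2}.

\begin{theorem}[Zhao and Ge]\label{thm:main}
If $d\ge3$ and $n\ge d+3$, then
\begin{equation}\label{eq:main}
M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+M_{d-3}(n-5).
\end{equation}
\end{theorem}

\begin{cor}[\cite{ZG1,ZG2,TX}]\label{cor:explicit}
In the same range, $M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+\binom{n-6}{d-3}$.
\end{cor}

Zhao and Ge first prove a lifting lemma for pairs of families that cover all $d$-sets. They then assemble a suitable pair from five auxiliary families, by partitioning the $d$-sets, duplicating two layers, and transferring another layer across the partition. The overlap of the pair has three types of sets, and each type is checked against both sides. Tran and Xu use a table of patterns on a six-point core, which gives a bound with a different recursive term.

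Here the partition and the transfer are replaced by one rule: \emph{a set has centre $2$ if it contains the point $3$ or a member of a given family $\cG$, and centre $1$ otherwise.} The sets containing their own centre are in bijection with a star, and we only add sets to them. No covering pairs are needed, and the fifth marked point of \cite{ZG1,ZG2} leaves the verification, together with the case distinction it causes. That point serves only to make $\cG$ intersecting.

The construction owes much to earlier ones. Building the family around two points, with some $d$-sets extended by both, goes back to \cite{AK,MZ}. Moving part of a star from one point to another is also how Xu \cite{Xu} presents his construction for a related problem. For the $\cG$ that gives Theorem~\ref{thm:main}, our added sets and the missing traces we exhibit come from the proof of Zhao and Ge, and our family differs from theirs only on sets avoiding both $3$ and $4$. What is new is the centre rule, the shorter verification it allows, and the more general Proposition~\ref{prop:main}.

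We write unions by juxtaposition, so that $13L$ means $\{1,3\}\cup L$. A family is \emph{intersecting} if no two of its members are disjoint. Binomial coefficients $\binom mr$ with $r<0$ or $r>m$ are zero.

\section{Moving the centre}

Call $T\subseteq F$ \emph{missing on $F$} if no member of the family under consideration has trace $T$ on $F$. We use the following standard observation.

\begin{lemma}\label{lem:missing}
If every member of $\cF\subseteq\binom{[n]}{d+1}$ has a missing subset, then $\VC(\cF)\le d$.
\end{lemma}

\begin{proof}
A shattered set of size at least $d+1$ is contained in a member, so it equals that member, which then has no missing subset.
\end{proof}

\begin{prop}\label{prop:main}
Let $d\ge3$, $n\ge d+3$ and $U=\{5,\dots,n\}$. If $\cG\subseteq\binom U{d-1}$ is intersecting and $\VC(\cG)\le d-3$, then
\[
M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+|\cG|.
\]
\end{prop}

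\begin{proof}
Give a $(d+1)$-subset of $[n]$ \emph{centre} $2$ if it contains the point $3$ or a member of $\cG$, and centre $1$ otherwise. Let $\cS$ consist of the $(d+1)$-sets that contain their centre, and put
\[
\cF=\cS\cup\{13L:L\in\cL\},
\qquad\text{where}\qquad
\cL=\cG\cup\left\{4R:R\in\binom U{d-2}\right\}.
\]
Exchanging the points $1$ and $2$ does not change the centre of a set. Performing this exchange on the members with centre $2$ therefore maps $\cS$ bijectively onto the star at $1$. The sets $13L$ have centre $2$ and avoid $2$, so they lie outside $\cS$. Hence $|\cF|=\binom{n-1}{d}+\binom{n-4}{d-2}+|\cG|$.

By Lemma~\ref{lem:missing}, it remains to find a missing subset of each $F\in\cF$. Every member of $\cF$ contains $1$ or $2$, so $\emptyset$ is missing if $F$ contains both. Otherwise $F$ is one of $1S$ and $2S$, where $S\subseteq\{3,\dots,n\}$, and $S$ is missing on $F$ unless both of these sets are in $\cF$. They have the same centre, so only one is in $\cS$. Thus we may assume that $S=3L$ with $L\in\cL$.

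When $L=4R$, use $\VC(\cG)<|R|$ to choose $J\subseteq R$ such that $G\cap R\ne J$ for all $G\in\cG$. We claim that the following set $T$ is missing on $F$:
\[
\begin{array}{c|cc}
 & L\in\cG & L=4R\\ \hline
F=13L & T=\emptyset & T=4J\\
F=23L & T=L & T=3J
\end{array}
\]
Suppose that $E\in\cF$ and $E\cap F=T$.

In the first row, $E$ avoids $1$ and $3$. So $E$ lies in $\cS$, has centre $2$, and contains $2G$ for some $G\in\cG$. If $L\in\cG$, then $G$ meets $L$, contrary to $T=\emptyset$. If $L=4R$, then $4\in E$, so $E=24G$ by size, and $G\cap R=J$, contrary to the choice of $J$.

In the second row, $E$ has centre $2$ but avoids $2$. So $E=13L'$ for some $L'\in\cL$. If $L\in\cG$, this contradicts $3\notin T$. If $L=4R$, then $4\notin E$, so $L'\in\cG$ and $L'\cap R=J$, again contrary to the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH$ be a $(d-2)$-uniform family on $\{6,\dots,n\}$ with $\VC(\cH)\le d-3$ and $|\cH|=M_{d-3}(n-5)$. The family $\cG=\{5H:H\in\cH\}$ is intersecting. It shatters the same sets as $\cH$, since a point common to all members lies in no shattered set. Apply Proposition~\ref{prop:main}.
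\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Apply Proposition~\ref{prop:main} to the $\binom{n-6}{d-3}$ sets in $\binom U{d-1}$ that contain $5$ and $6$. A set shattered by them lies in a member and avoids $5$ and $6$, so it has at most $d-3$ points.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:main} does not require the members of $\cG$ to share a point, and this makes it stronger than Theorem~\ref{thm:main}. Nothing above depends on the example that follows.

Let $d\ge4$, $n\ge d+4$ and $C=\{5,6,7,8\}$. Let $\cG$ consist of the sets in $\binom U{d-1}$ whose trace on $C$ is one of
\[
56,\quad 567,\quad 578,\quad 678,\quad 5678.
\]
This family is intersecting. It shatters no pair in $C$, because $\{8\}$ is missing on $78$ and $\emptyset$ is missing on the other five pairs. Suppose it shatters a $(d-2)$-set $Z$. Then $|Z\setminus C|\ge d-3$. Members have at most $d-3$ points outside $C$, so equality holds, and $56(Z\setminus C)$ is the only member containing $Z\setminus C$. One member cannot give both of the distinct traces $Z$ and $Z\setminus C$. Hence $\VC(\cG)\le d-3$, and
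\[
|\cG|=\binom{n-8}{d-3}+3\binom{n-8}{d-4}+\binom{n-8}{d-5}
=\binom{n-6}{d-3}+\binom{n-8}{d-4}.
\]
For fixed $d$ and large $n$ this exceeds $M_{d-3}(n-5)$. For $d\ge5$ the comparison follows from \eqref{eq:YY}, and for $d=4$ from the elementary value $M_1(m)=m-1$ for $m\ge4$ (see \cite{TX}).

The example does not give a new record. For $d\ge4$, Zhao and Ge \cite[Section~3]{ZG2} add a further $2M_{d-4}(n-6)$ to the right-hand side of \eqref{eq:main} by a longer analysis on six points, and the same term appears in \cite{TX}. We have not reproved that refinement.

\end{document}
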